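# Typical representations of the basic classical Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the central characters of a basic classical Lie superalgebra for which the category of representations is equivalent to a central block of the even part. For every typical central character we describe this category in terms of the even part, whether or not such an equivalence exists. The method also covers all strongly typical central characters of $\mathfrak q(n)$.

## 1. Introduction

**1.1.** Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a basic classical Lie superalgebra. Penkov and Serganova [PS] identified the $\mathfrak g$-modules with a fixed typical central character with a category of $\mathfrak g_0$-modules when $\mathfrak g$ has type I. Penkov [P] did this for generic characters in type II. Gorelik [G2] obtained an equivalence for all strongly typical characters and raised the question of exactly which characters admit one.

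Typical characters which are not strongly typical occur for $\mathfrak{osp}(2m+1|2l)$ and $G(3)$. Of these, [G2] treats the generic ones for $\mathfrak{osp}(1|2l)$. Here we treat all of them and answer the question.

**1.2.** Put $\widetilde U=U(\mathfrak g)$ and $U=U(\mathfrak g_0)$, with centres $Z(\mathfrak g)$ and $Z$. For $x\in\mathfrak h^*$ let $\widetilde M(x)$ be the Verma $\mathfrak g$-module with an even highest vector of weight $x-\rho$. Let $M(x)$ be the Verma $\mathfrak g_0$-module of highest weight $x-\rho_0$, and put $\chi_x=\operatorname{Ann}_Z M(x)$.

A parameter $\nu$ is *typical* if $(\nu,\beta)\ne0$ for all isotropic roots $\beta$. Let $\delta_1,\dots,\delta_l$ be the positive non-isotropic odd roots, and set
$$r(\nu)=\#\{i\mid(\nu,\delta_i)=0\}.$$
Strongly typical means typical with $r(\nu)=0$.

Let $T$ be the ghost element of [G1] and $\widetilde\chi=\operatorname{Ann}_{Z(\mathfrak g)}\widetilde M(\nu)$. As in [G2], put $\mathfrak a=\widetilde\chi$ if $T^2\notin\widetilde\chi$, and $\mathfrak a=\widetilde\chi+TZ(\mathfrak g)$ otherwise. Let $\operatorname{gr}\widetilde{\mathcal C}_k(\mathfrak g,\nu)$ be the category of graded $\mathfrak g$-modules killed by $\mathfrak a^k$. For $\chi\in\operatorname{Max}Z$, let $\mathcal C_k(\chi)$ be the category of $\mathfrak g_0$-modules killed by $\chi^k$, and let $\operatorname{gr}\mathcal C_k(\chi)=\mathcal C_k(\chi)\times\mathcal C_k(\chi)$ be its graded version. Throughout, $1\le k\le\infty$, and $k=\infty$ means that the ideal acts locally nilpotently.

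**1.3.** Let $\mathfrak g_{ni}$ be the superalgebra with the same even part as $\mathfrak g$ and only its non-isotropic roots (the notation is from [GG]):
$$\mathfrak{osp}(2m+1|2l)_{ni}=\mathfrak{so}(2m+1)\oplus\mathfrak{osp}(1|2l),\qquad G(3)_{ni}=G_2\oplus\mathfrak{osp}(1|2),$$
and $\mathfrak g_{ni}=\mathfrak g_0$ in the other cases. In general it is not a subalgebra of $\mathfrak g$.

**1.3.1. Theorem.** *Let $\nu$ be typical and dominant (see 2.2).*

*(i) The categories $\operatorname{gr}\widetilde{\mathcal C}_k(\mathfrak g,\nu)$ and $\operatorname{gr}\widetilde{\mathcal C}_k(\mathfrak g_{ni},\nu)$ are equivalent.*

*(ii) If $r(\nu)=1$ and $\chi=\chi_{\nu+\rho_1}$, then*
$$\widetilde N\mapsto(\widetilde N_0)_\chi,\qquad N\mapsto(\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}N)_{\widetilde\chi}$$
*are quasi-inverse equivalences between $\operatorname{gr}\widetilde{\mathcal C}_k(\mathfrak g,\nu)$ and $\mathcal C_k(\chi)$.*

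Subscripts $\chi,\widetilde\chi$ denote generalized eigenspaces. Part (i) follows from a description of both categories in terms of $\mathfrak g_0$ alone, valid for every $r(\nu)$ (Theorem 4.1.1).

**1.4.** The next theorem answers the question in 1.1. It concerns arbitrary $\mathbb C$-linear equivalences.

**1.4.1. Theorem.** *Let $\nu\in\mathfrak h^*$. The category $\operatorname{gr}\widetilde{\mathcal C}_k(\mathfrak g,\nu)$ is equivalent*

*(i) to some $\operatorname{gr}\mathcal C_k(\chi)$ if and only if $\nu$ is typical and $r(\nu)=0$;*

*(ii) to some $\mathcal C_k(\chi)$ if and only if $\nu$ is typical and $r(\nu)=1$.*

The "if" part of (i) is Gorelik's theorem.

**1.5.** For $\mathfrak q(n)$, Frisk conjectured that the strongly typical blocks of category $\mathcal O$ are equivalent to blocks for $\mathfrak{gl}(n)$. Frisk and Mazorchuk [FM] proved this for regular blocks; see [BD] for certain non-integral blocks. We remove the regularity assumption and allow all modules.

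**1.5.1. Theorem.** *Let $\nu_i+\nu_j\ne0$ for all $i\le j$. The category of graded $\mathfrak q(n)$-modules killed by the $k$-th power of the central character of highest weight $\nu$ is equivalent to $\operatorname{gr}\mathcal C_k(\chi_\nu)$ for even $n$, and to $\mathcal C_k(\chi_\nu)$ for odd $n$. The equivalence preserves category $\mathcal O$.*

**1.6.** Section 3 adapts the functors of [G2]. Section 4 uses Whittaker reduction; its Lemma 4.2 is a form of Soergel's Struktursatz [So] and of a lemma of Bezrukavnikov and Finkelberg [BeF]. For other uses of Whittaker reduction in this setting see [CC], [Ge]. The use of traces as Morita invariants in Section 5 goes back to Hodges; see [Po].

## 2. Preliminaries

**2.1. Conventions.** The ground field is $\mathbb C$. In Sections 2–5, $\mathfrak g$ is one of $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$. Sections 2–4 apply equally to the algebras $\mathfrak g_{ni}$. We omit $\mathfrak{psl}(n|n)$, whose typical characters are all strongly typical and are covered by [PS].

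Morphisms of graded modules are even, and $\Pi$ is the parity shift. Finite-dimensional $\mathfrak g_0$-modules are taken to be semisimple. Put $S=\mathbb C[\mathfrak h^*]$, and identify $Z$ with $S^W$ by its action on the modules $M(x)$.

**2.2.** We use the distinguished positive system $\Delta^+$. The half-sum of positive odd roots is $\rho_1=\rho_{iso}+\frac12\sum\delta_i$. By inspection, $\rho_{iso}$ is dominant integral for $\mathfrak g_0$, and it is a multiple of $\sum\delta_i$ if $l>0$.

Order $\mathbb C$ lexicographically by real and imaginary parts. Call $\nu$ *dominant* if $\alpha^\vee(\nu)\ge0$ for all $\alpha\in\Delta_0^+$. Each $W$-orbit contains a dominant element. For dominant $\nu$,
$$w\nu-\nu\in\mathbb N\Delta^+\ \Longrightarrow\ w\nu=\nu.\tag{1}$$
To see this, evaluate on an element of $\mathfrak h$ on which all positive roots are real and positive.

**2.3. The ghost centre.** Acting on the modules $\widetilde M(x)$ identifies $Z(\mathfrak g)$ with the algebra of those $f\in S^W$ which satisfy $f(x+t\beta)=f(x)$ whenever $\beta$ is an isotropic root and $(x,\beta)=0$; see [M, Ch. 13]. Put
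$$Q(x)=\prod_{\beta\in\Delta_1^+\text{ isotropic}}(x,\beta),\qquad p(x)=\prod_i(x,\delta_i).$$
Then $QS^W\subset Z(\mathfrak g)$. The even element $T$ commutes with $\mathfrak g_0$, anticommutes with $\mathfrak g_1$, and acts on the highest vector of $\widetilde M(x)$ by $Q(x)p(x)$ [G1].

Graded $\mathfrak g$-modules are the modules over $A=\widetilde U\rtimes\langle\theta\rangle$, where $\theta$ acts as parity. The subalgebra $\mathcal Z=Z(\mathfrak g)\oplus\theta TZ(\mathfrak g)$ is central in $A$.

Define $\varepsilon:W\to\mathbb Z_2$ by $wp=(-1)^{\varepsilon(w)}p$. Let $W$ act on $\mathfrak h^*\times\mathbb Z_2$ by $w(x,i)=(wx,i+\varepsilon(w))$, and put $\widetilde M(x,i)=\Pi^i\widetilde M(x)$. Acting on these modules identifies $\mathcal Z[Q^{-1}]$ with the $W$-invariant regular functions on $\{Q\ne0\}\times\mathbb Z_2$.

**2.3.1.** Fix a typical dominant $\nu$, and put
$$\mathfrak m=\operatorname{Ann}_{\mathcal Z}\widetilde M(\nu),\qquad\Gamma=\operatorname{Stab}_W(\nu)\cap\ker\varepsilon.$$
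Let $R$ be the completion of $S$ at $\nu$. The completion of $\mathcal Z$ at $\mathfrak m$ is $\Omega=R^\Gamma$; we also write $\mathfrak m$ for its maximal ideal. The Verma modules killed by $\mathfrak m$ are the $\widetilde M(w(\nu,0))$ with $w\in W/\Gamma$.

Let $\mathcal D_k$ be the category of $A$-modules killed by $\mathfrak m^k$. Then $\operatorname{gr}\widetilde{\mathcal C}_k(\mathfrak g,\nu)$ equals $\mathcal D_k$ if $r(\nu)>0$, and $\mathcal D_k\times\Pi\mathcal D_k$ if $r(\nu)=0$.

The group $\Gamma$ is generated by reflections. If $l>0$ and $r=r(\nu)$, it is the product of the Weyl group of type $D_r$ on the last $r$ of the $\delta_i$ and a group fixing $\sum\delta_i$. Thus $\Omega$ is regular and $R$ is free over $\Omega$. Let $D_\Gamma$ be the product of the positive coroots of $\Gamma$, and put $\operatorname{Tr}=\sum_{\gamma\in\Gamma}\gamma$. The pairing $(f,f')\mapsto\operatorname{Tr}(ff'/D_\Gamma)$ on $R$ is perfect over $\Omega$.

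**2.4. Bimodules.** For a finite-dimensional $\mathfrak g_0$-module $F$, view $F\otimes U$ as a $U$-bimodule, with the diagonal action on the left and multiplication on the right. We use the following facts.

- $U$ is free over $Z$, and $(F\otimes U)^{\mathfrak g_0}$ is free over $Z$ of rank $\dim F^{\mathfrak h}$. The module $M(y)$ is faithful over $U/U\chi_y$ (Kostant, Duflo; see [Di, Ch. 8]).
- For dominant $y$, the module $M(y)$ is projective in $\mathcal O$. The functor $X\mapsto X\otimes_UM(y)$ is fully faithful on Harish-Chandra bimodules with $X\chi_y=0$ [BG, 5.9].
- $\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}\cong\Pi^{\dim\mathfrak g_1}\operatorname{Coind}_{\mathfrak g_0}^{\mathfrak g}$ [BF].

**2.5. Whittaker modules.** Let $\psi$ be a non-degenerate character of $\mathfrak n_0^+$ and $Y=U\otimes_{U(\mathfrak n_0^+)}\mathbb C_\psi$. We use the following results of [K], [Sk].

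The functor $V\mapsto Y\otimes_ZV$ is an equivalence from $Z$-modules to the $\mathfrak g_0$-modules on which all $a-\psi(a)$, $a\in\mathfrak n_0^+$, act locally nilpotently. Its quasi-inverse is the functor $N\mapsto N^\psi$ of $\psi$-eigenvectors. The module $Y/Y\chi$ is faithful over $U/U\chi$.

Moreover $H^1(\mathfrak n_0^+,Y\otimes\mathbb C_{-\psi})=0$. Filtering $F$ by trivial $\mathfrak n_0^+$-modules therefore shows that $(F\otimes Y)^\psi$ is a free right $Z$-module of rank $\dim F$.

## 3. Reduction to the even part

**3.1. Notation.** Keep the notation of 2.3.1. Let $E$ be a simple finite-dimensional $\mathfrak g_0$-module of highest weight $\eta$. Put
$$\mu=\rho_1+\eta,\qquad\chi=\chi_{\nu+\mu},\qquad\Gamma_\mu=\operatorname{Stab}_\Gamma(\mu).$$
Define functors between $\mathcal D_\infty$ and $\mathcal C_\infty(\chi)$ by
$$\Psi(\widetilde N)=(E\otimes\widetilde N_0)_\chi,\qquad\Phi(N)=\big(\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}(E^*\otimes N)\big)_{\mathfrak m}.$$
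By 3.2 below, these generalized eigenspaces are direct summands. Since $\dim\mathfrak g_1$ is even, $\Phi$ is left and right adjoint to $\Psi$ by 2.4.

Let $\Sigma$ be the multiset of pairs $(\rho_1-\sum_{\beta\in I}\beta+\zeta,\ |I|\bmod2)$, where $I\subset\Delta_1^+$ and $\zeta$ runs over the weights of $E$. It is $W$-stable, because $\varepsilon(w)$ is the parity of the number of positive odd roots made negative by $w$. It contains $(\mu,0)$ once, and each other member $(\sigma,i)$ has $\mu-\sigma\in\mathbb N\Delta^+\setminus\{0\}$.

By the PBW theorem there are filtrations with factors indexed by $(\sigma,i)\in\Sigma$:

- $E\otimes\widetilde M(x,j)$ has $\mathfrak g_0$-factors $M(x+\sigma)$, in parity $i+j$;
- $\operatorname{Ind}_{\mathfrak g_0}^{\mathfrak g}(E^*\otimes M(y))$ has factors $\widetilde M(y-\sigma,i)$.

**3.1.1. Lemma.** *(i) $\nu+\mu$ is dominant, with stabilizer $\Gamma_\mu$ in $W$.*

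*(ii) $\Phi M(\nu+\mu)=\widetilde M(\nu)$.*

*(iii) $\Psi\widetilde M(w(\nu,0))$ has a filtration with factors $M(w(\nu+\gamma\mu))$, $\gamma\in\Gamma/\Gamma_\mu$.*

*(iv) $\Psi$ kills no non-zero module of $\mathcal D_\infty\cap\mathcal O$.*

*Proof.* Suppose that $\nu+\sigma=\gamma(\nu+\mu)$ with $(\sigma,i)\in\Sigma$ and $\gamma\in W$. Then $\gamma^{-1}\nu-\nu=\mu-\gamma^{-1}\sigma\in\mathbb N\Delta^+$. By (1), $\gamma\nu=\nu$ and $\sigma=\gamma\mu$. This weight occurs once in $\Sigma$, with $i=\varepsilon(\gamma)$.

Taking $\sigma=\mu$ gives the stabilizer in (i), and dominance is clear. Since $\Sigma$ is $W$-stable, the factors of $E\otimes\widetilde M(w(\nu,0))$ are the $M(w(\nu+\sigma))$ in parity $i$. This gives (iii). By (1), $\nu+\mu-\sigma\in W\nu$ forces $\sigma=\mu$, which gives (ii).

By (i), the sets of factors in (iii) are disjoint for distinct cosets $w\Gamma$. The Verma modules form a basis of the Grothendieck group of $\mathcal D_\infty\cap\mathcal O$. So $\Psi$ is injective on that group, which gives (iv). ∎

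**3.2.** Put $\mathcal A=\operatorname{End}(E)\otimes A$, and map $U$ into $\mathcal A$ diagonally. As a $U$-bimodule, $\mathcal A\cong F\otimes U$ with $F=\operatorname{End}(E)\otimes\Lambda\mathfrak g_1\otimes\mathbb C[\theta]$. Let $C\subset\mathcal A^{\mathfrak g_0}$ be the commutative subalgebra generated by $Z$, $\mathcal Z$ and $\theta$. It is finite over $Z$ by 2.4.

Also, $C[Q^{-1}]$ is finite over $\mathcal Z[Q^{-1}]$. Indeed, for $z\in Z$ the polynomial
$$f(t)=Q(x)\prod_{(\sigma,i)\in\Sigma}(t-z(x+\sigma))$$
has coefficients in $Z(\mathfrak g)$, and $f(z)$ kills every $E\otimes\widetilde M(x,j)$. Hence $f(z)^{|\Sigma|}$ kills every $\mathcal A\otimes_UM(y)$. It is therefore zero, as $\mathcal A$ is free over $U$.

Let $\widehat C$ be the completion of $C$ at the maximal ideal generated by $\mathfrak m$, $\chi$ and $\theta-1$. Let $\widehat Z$ be the completion of $Z$ at $\chi$. We identify $\widehat Z$ with $R^{\Gamma_\mu}$ by $z\mapsto z(x+\mu)$.

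The two finiteness statements show that $\widehat C$ is a direct factor of both $C\otimes_Z\widehat Z$ and $C\otimes_{\mathcal Z}\Omega$. Let $e$ be its idempotent in the latter, and put
$$\widehat{\mathcal A}=\mathcal A\otimes_{\mathcal Z}\Omega,\qquad\widehat U=U\otimes_Z\widehat Z,\qquad B=e\widehat{\mathcal A}e.$$
There is an algebra map $\widehat U\to B$. The bimodule $\widehat{\mathcal A}e=\mathcal A\otimes_C\widehat C$ is a direct summand of $\mathcal A\otimes_Z\widehat Z=F\otimes\widehat U$, and hence so is $B$. By construction,
$$\Psi(\widetilde N)=e(E\otimes\widetilde N),\qquad E\otimes\Phi(N)=\widehat{\mathcal A}e\otimes_{\widehat U}N,\qquad\Psi\Phi(N)=B\otimes_{\widehat U}N.$$

**3.2.1. Proposition.** *(i) $B^{\mathfrak g_0}=\widehat Z$, and the map $\Omega\to B$ is the inclusion $R^\Gamma\subset R^{\Gamma_\mu}$.*

*(ii) $A\otimes_{\mathcal Z}\Omega$ and $B$ are Morita equivalent over $\Omega$. The functor $\Psi$ identifies $\mathcal D_k$ with the category of $B$-modules killed by $\mathfrak m^k$.*

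*(iii) If $\Gamma_\mu=\Gamma$, then $B=\widehat U$.*

*Proof.* Put $M=M(\nu+\mu)$.

(i) The algebra $B^{\mathfrak g_0}$ is free of finite rank over $\widehat Z$. By 2.4 and Lemma 3.1.1(ii), its reduction modulo $\chi$ is
$$\operatorname{Hom}_{\mathfrak g_0}(M,\Psi\Phi M)=\operatorname{End}(\Phi M)=\mathbb C.$$
Hence $B^{\mathfrak g_0}=\widehat Z$, and so $\widehat C=\widehat Z$. The action of $C$ on the highest vector of $E\otimes\widetilde M(x)$ extends to a homomorphism $\widehat C\to R$. On $\widehat Z$ and on $\Omega$ it restricts to the embeddings fixed above. This proves (i).

(ii) It suffices to show that $X=\widehat{\mathcal A}/\widehat{\mathcal A}e\widehat{\mathcal A}$ is zero. Suppose it is not. Since $X^{\mathfrak g_0}$ is a non-zero finite $\Omega$-module, $X_1=X/\mathfrak mX$ is non-zero. It is a Harish-Chandra bimodule, and $Z$ acts on it through the finite-dimensional algebra $C/\mathfrak mC$.

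By 2.4, $X_1\otimes_UM(y)\ne0$ for some dominant $y$. This module has the form $E\otimes\widetilde N$, with $\widetilde N\in\mathcal D_1\cap\mathcal O$ and $\Psi\widetilde N=0$. This contradicts Lemma 3.1.1(iv).

(iii) By Lemma 3.1.1, $\Psi\Phi M\cong M$. The adjunction map $M\to\Psi\Phi M$ is non-zero, so it is bijective. By 2.4, $\widehat U\to B$ is bijective modulo $\chi$. Now apply Nakayama's lemma to the $\operatorname{ad}\mathfrak g_0$-isotypic components, which are free of finite rank over $\widehat Z$. ∎

**3.3. Proof of Theorem 1.3.1(ii).** If $l>0$ and $r(\nu)\le1$, then $\Gamma$ fixes $\rho_1$ by 2.2 and 2.3.1. Take $E$ trivial. By Proposition 3.2.1, $\Psi:\mathcal D_k\to\mathcal C_k(\chi_{\nu+\rho_1})$ is an equivalence, and its adjoint $\Phi$ is a quasi-inverse. ∎

## 4. Equivalence of categories for a typical central character

**4.1. Conventions.** From now on $\eta$ is regular. Then $\Gamma_\mu=1$, the character $\chi$ is regular, and $\widehat Z=R$. We use only the following properties of the map of $\Omega$-algebras $\widehat U\to B$.

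- **(B1)** $B$ is a summand of some bimodule $F\otimes\widehat U$, and $B^{\mathfrak g_0}=R$.
- **(B2)** $B\otimes_{\widehat U}M(\nu+\mu)$ has character $\sum_{\gamma\in\Gamma}\operatorname{ch}M(\nu+\gamma\mu)$.
- **(B3)** $\operatorname{Hom}_{\widehat U}(B,N)\cong B\otimes_{\widehat U}N$, naturally in modules $N$ killed by a power of $\chi$.
- **(B4)** $\alpha^\vee(\mu)$ is a positive integer for each positive root $\alpha$ of $\Gamma$.

Properties (B1) and (B2) were proved in Section 3. In (B3), both sides are right adjoint to restriction. Property (B4) follows from 2.2, since no $2\delta_i$ is a root of $\Gamma$.

Put $Y_R=Y\otimes_ZR$. Let $\mathcal F_\Omega(Y_R,Y_R)$ be the algebra of $\Omega$-linear endomorphisms of $Y_R$ on which $\operatorname{ad}\mathfrak g_0$ acts locally finitely.

**4.1.1. Theorem.** *One has $B\cong\mathcal F_\Omega(Y_R,Y_R)$, compatibly with the maps from $\widehat U$. Hence $\mathcal D_k$ is equivalent to the category of modules over this algebra which are killed by $\mathfrak m^k$.*

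*Outline of the proof.* Whittaker reduction sends $B$ to an $\Omega$-algebra $\Lambda\supset R$ and loses no information (4.2). The algebra $\Lambda$ is a Frobenius extension of $R$. By computing the value of its Frobenius form at $1$, we show that $\Lambda=\operatorname{End}_\Omega(R)$ (4.3.1–4.3.3). We then recover $B$ (4.3.4).

**4.2.** Let $\mathcal P$ be the category of summands of the $U$–$\widehat U$-bimodules $F\otimes\widehat U$. For $X\in\mathcal P$ put
$$\kappa(X)=(X\otimes_{\widehat U}Y_R)^\psi.$$
This is a $Z$–$R$-bimodule, free of finite rank over $R$. Let $K=\operatorname{Frac}R$, and let $x\in\mathfrak h^*\otimes R$ be the tautological point.

**Lemma.** *(i) If $X\otimes_{\widehat U}M(\nu+\mu)$ has character $\sum m_\zeta\operatorname{ch}M(\nu+\mu+\zeta)$, then $\kappa(X)\otimes_RK=\bigoplus K^{m_\zeta}$, where $z\in Z$ acts on the $\zeta$-th summand by $z(x+\mu+\zeta)$.*

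*(ii) The functor $\kappa$ is fully faithful on $\mathcal P$.*

*Proof.* Take $X=F\otimes\widehat U$ and let $\mathcal E=\operatorname{End}X=(\operatorname{End}F\otimes\widehat U)^{\mathfrak g_0}$. This algebra is free over $R$ of rank $\sum_\zeta(\dim F_\zeta)^2$. By 2.5, the map $\mathcal E\to\operatorname{End}_R\kappa(X)$ is injective modulo $\chi$. It is therefore a split injection of $R$-modules.

Similarly, by 2.4, $\mathcal E$ acts faithfully on $F\otimes M_R(x+\mu)$, where $M_R$ denotes a Verma module over $R$. Over $K$ this module is $\bigoplus F_\zeta\otimes M_K(x+\mu+\zeta)$, and the central characters of these summands are distinct. Comparing dimensions gives
$$\mathcal E\otimes_RK=\prod_\zeta\operatorname{End}_K(F_\zeta\otimes K).$$
The only faithful module of dimension $\dim F$ over this algebra is $\bigoplus F_\zeta\otimes K$. So $\kappa(X)\otimes_RK$ is this module. This proves (i) for every summand of $X$, since the character of a summand of $F\otimes M_R(x+\mu)$ does not change under specialization.

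It also shows that $\mathcal E\otimes_RK$ is the commutant of $Z$ on $\kappa(X)\otimes_RK$. Thus $\operatorname{End}_{Z\text{–}R}\kappa(X)/\mathcal E$ is a torsion submodule of the free module $\operatorname{End}_R\kappa(X)/\mathcal E$, and so it vanishes. Since $F$ is arbitrary, (ii) follows. ∎

**4.3. Proof of Theorem 4.1.1.**

**4.3.1.** Put $\Lambda=\kappa(B)=\operatorname{End}_B(B\otimes_{\widehat U}Y_R)^{op}$. This is an $\Omega$-algebra containing $R$, and $B\otimes_{\widehat U}Y_R=Y_R\otimes_R\Lambda$.

The ring $R$ is generated by $Z$ and $\Omega$. So (B2) and Lemma 4.2(i) give a grading
$$\Lambda\otimes_RK=\bigoplus_{\gamma\in\Gamma}\Lambda_\gamma,\qquad\Lambda_\gamma=\{\lambda\mid f\lambda=\lambda\,\gamma(f)\text{ for all }f\in R\}.$$
Each $\Lambda_\gamma$ has dimension one over $K$, and $\Lambda_1=K$. As $R$ is normal, $\Lambda\cap K=R$. It follows that the centre of $\Lambda$ is $\Omega$. Write $\lambda_1$ for the component of $\lambda$ in $K$.

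For an $R$-module $V$ of finite length put $Y_V=Y_R\otimes_RV$. By 2.5 and (B3),
$$\operatorname{Hom}_R(\Lambda,V)=\operatorname{Hom}_B\big(B\otimes Y_R,\operatorname{Hom}_{\widehat U}(B,Y_V)\big)\cong\operatorname{Hom}_B(B\otimes Y_R,B\otimes Y_V)=\Lambda\otimes_RV.$$
Passing to the limit over $V=R/\mathfrak m^kR$ gives an isomorphism of $\Lambda$–$R$-bimodules
$$\Lambda\cong\operatorname{Hom}_R(\Lambda,R).\tag{2}$$
Let $\pi$ be the image of $1$. It is a map of $R$-bimodules, so $\pi(\lambda)=g\lambda_1$ with $0\ne g=\pi(1)\in R$.

By (2) and 2.3.1, the pairing $\operatorname{Tr}(\pi(\lambda\lambda')/D_\Gamma)$ on $\Lambda$ is perfect over $\Omega$. The trace of the regular representation of $\Lambda$ over $\Omega$ is
$$\lambda\mapsto|\Gamma|\operatorname{Tr}(\lambda_1)=|\Gamma|\operatorname{Tr}\big(\pi(\lambda\cdot D_\Gamma/g)/D_\Gamma\big).\tag{3}$$
It takes values in $\Omega$. By perfectness, $D_\Gamma/g\in\Lambda\cap K=R$.

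**4.3.2.** We claim that $\alpha^\vee$ divides $g$ for each positive root $\alpha$ of $\Gamma$. Suppose it does not. Put $L=\operatorname{Frac}(R/\alpha^\vee R)$, and let $y$ be the image of $x+\mu$ in $\mathfrak h^*\otimes L$.

By Lemma 4.2(ii), $\pi$ lifts to a bimodule map $B\to\widehat U$ sending $1$ to $g$. Since $g\neq0$ in $L$, the module $M_L(y)$ is a direct summand of $P=B\otimes_{\widehat U}M_L(y)$.

Work in category $\mathcal O$ over $L$. By (B4), $\alpha^\vee(y)=\alpha^\vee(\mu)$ is a positive integer. No other positive coroot is integral at $y$, since none is constant on the hyperplane $\alpha^\vee=0$. Thus the linkage class of $y$ is $\{y,s_\alpha y\}$, where $s_\alpha y=x+s_\alpha\mu$, and $M_L(y)$ is projective. By (B1), $P$ is projective too.

By (B2), the component of $P$ in this block has character $\operatorname{ch}M_L(y)+\operatorname{ch}M_L(s_\alpha y)$. Splitting off $M_L(y)$ shows that $M_L(s_\alpha y)$ is projective. This contradicts BGG reciprocity, because $M_L(s_\alpha y)\subset M_L(y)$. The claim follows.

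**4.3.3.** Consequently $D_\Gamma/g$ is a unit. By (3), the trace form of $\Lambda$ is perfect, so $\Lambda/\mathfrak m\Lambda$ is semisimple. Lifting matrix units shows that $\Lambda$ is a product of matrix algebras over $\Omega$.

Since $\Lambda$ has centre $\Omega$ and rank $|\Gamma|^2$, it equals $\operatorname{End}_\Omega(V)$ with $V$ free of rank $|\Gamma|$ over $\Omega$. As a module over the regular ring $R$, $V$ is maximal Cohen–Macaulay. So it is free, necessarily of rank one. Thus $\Lambda\cong\operatorname{End}_\Omega(R)$, with $R$ acting by multiplication.

**4.3.4.** The algebra $B$ now acts on $(B\otimes_{\widehat U}Y_R)\otimes_\Lambda R=Y_R$, extending the action of $\widehat U$. Moreover
$$B\otimes_{\widehat U}Y_R=Y_R\otimes_R\operatorname{End}_\Omega(R)=\operatorname{Hom}_\Omega(R,Y_R),$$
where $b\otimes v$ corresponds to the map $f\mapsto b(fv)$.

Apply Lemma 4.2(ii) to the maps $F\otimes\widehat U\to B$, for all $F$. It identifies $B$ with the locally finite part of
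$$\operatorname{Hom}_R(Y_R,B\otimes_{\widehat U}Y_R)=\operatorname{Hom}_\Omega(Y_R,Y_R).$$
By the preceding formula, this identification is the action of $B$ on $Y_R$. ∎

**4.4. Proof of Theorem 1.3.1(i).** Use the highest weight $\eta=\rho_0$ for $\mathfrak g$, and $\eta=\rho_0+\rho_{iso}$ for $\mathfrak g_{ni}$. The two constructions have the same $\mu$, $\Gamma$ and $r(\nu)$. By Theorem 4.1.1 they give the same algebra $B$. Now apply 2.3.1. ∎

**4.5. Remarks.**

**4.5.1.** The equivalence commutes with the two functors $\Psi$, and each $\widetilde N$ is a quotient of $\Phi\Psi\widetilde N$. Hence it preserves category $\mathcal O$, weight modules and finite-dimensional modules.

**4.5.2.** The category $\mathcal D_1$ is a Serre quotient of $\mathcal C_1(\chi)$. Indeed, by Lemma 4.2(ii), $\operatorname{End}_{\widehat U}(B)$ is the locally finite part of $\operatorname{End}_R(B\otimes_{\widehat U}Y_R)$. Since $B\otimes_{\widehat U}Y_R\cong Y_R\otimes_\Omega R$, this is $B\otimes_\Omega R$. Reducing modulo $\chi$ shows that $B/\mathfrak mB$ is the endomorphism algebra of the finitely generated projective $U/U\chi$-module $B/B\chi$.

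## 5. The central characters for which no equivalence exists

In this section we prove Theorem 1.4.1. The "if" statements follow from 3.3 when $l>0$, and from Theorem 1.3.1(i) when $l=0$.

**5.1. Atypical characters.** Let $L,L'$ be simple modules in any of our categories. Then $\operatorname{Ann}L\subset\operatorname{Ann}L'$ if and only if $L'$ is a subquotient of a product of copies of $L$. So the number of annihilators of simple objects is preserved by equivalences. It is finite for $\mathcal C_k(\chi)$ and $\operatorname{gr}\mathcal C_k(\chi)$ [Di, Ch. 8].

Suppose that $(\nu,\beta)=0$ for an isotropic root $\beta$. For $x\in\nu+\mathbb C\beta$, the simple quotient of $\widetilde M(x)$ lies in $\operatorname{gr}\widetilde{\mathcal C}_1(\mathfrak g,\nu)$ by 2.3. Its support in $\operatorname{Max}Z$ is finite, depends only on its annihilator, and contains $\chi_{x+\rho_1}$. Hence infinitely many annihilators occur, and no equivalence exists.

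**5.2. Centres.** Let $\nu$ be typical, and put $B_k=B/\mathfrak m^kB$ for finite $k$. A central element of $B_k$ lies in $B_k^{\mathfrak g_0}=R/\mathfrak m^kR$. It commutes with all $B$-endomorphisms of $B_k\otimes_{\widehat U}Y_R$, hence with $\Lambda/\mathfrak m^k\Lambda$. By 4.3.3 it lies in $\Omega/\mathfrak m^k$.

Thus $\mathcal D_k$ has centre $\Omega/\mathfrak m^k$, and $\mathcal D_\infty$ has centre $\Omega$. These rings are local, as is the centre of $\mathcal C_k(\chi')$. This excludes $r(\nu)>0$ in Theorem 1.4.1(i), and $r(\nu)=0$ in (ii).

It also shows that an equivalence $\mathcal D_k\simeq\mathcal C_k(\chi')$ restricts to one for $k=1$. It remains to derive a contradiction from the following assumption:

> $\mathfrak g=\mathfrak{osp}(2m+1|2l)$, $r(\nu)\ge2$, and $B_1$ is Morita equivalent to $U/U\chi'$, where $\chi'=\chi_{\nu'}$ with $\nu'$ dominant.

Here $\mathfrak g_0$ is semisimple. Put $\Gamma'=\operatorname{Stab}_W(\nu')$, and let $R'$ be the completion of $S$ at $\nu'$. Set $\Omega'=R'^{\,\Gamma'}$ and $U'=U\otimes_Z\Omega'$.

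**5.3. Lemma.** *There is an isomorphism $\Omega'\cong\Omega$ together with compatible $\Omega$-linear Morita equivalences between $B_k$ and $U'/\mathfrak m^kU'$ for all finite $k$.*

*Proof.* Lift the progenerator of $B_1$ to compatible progenerators of the $B_k$. Their endomorphism algebras $\mathcal U_k$ are flat over $\Omega/\mathfrak m^k$, and $\mathcal U_1=U/U\chi'$.

By Whitehead's lemma, $H^2(\mathfrak g_0,\mathcal U_1)=0$. So the map $\mathfrak g_0\to\mathcal U_1$ lifts successively to all $\mathcal U_k$. The adjoint action on $\mathcal U_k$ is locally finite, and induction on $k$ gives $\mathcal U_k^{\mathfrak g_0}=\Omega/\mathfrak m^k$. The maps from $Z$ thus define a local homomorphism $\varphi:\Omega'\to\Omega$. By flatness, $\mathcal U_k=U'\otimes_{\Omega'}\Omega/\mathfrak m^k$.

Suppose that $\varphi$ is not surjective. Then some surjection $\Omega\to I=\mathbb C[t]/(t^2)$ sends $\Omega'$ into $\mathbb C$, so $\mathcal U_2\otimes_\Omega I$ is a trivial deformation. Since projective modules lift uniquely, $B\otimes_\Omega I\cong B_1\otimes I$ as deformations of $B_1$.

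As $H^1(\mathfrak g_0,B_1)=0$, we may assume after an inner automorphism that $U$ maps into $B_1\otimes1$. But $Z$ maps onto $R\otimes_\Omega I$, which contains $t$. This is a contradiction.

So $\varphi$ is a surjection between regular local rings of the same dimension, and hence an isomorphism. ∎

We identify $\Omega'$ with $\Omega$, and put $d=D_\Gamma^2$ and $d'=D_{\Gamma'}^2$. Both are square-free elements of $\Omega$.

**5.4. Lemma.** *The element $d'$ divides $d$.*

*Proof.* Otherwise there are a root $\alpha$ of $\Gamma'$ and a local homomorphism $\xi:R'\to V=\mathbb C[[t]]$ with $\xi(\alpha^\vee)=0$ and $\xi(d)\ne0$. Put $V_k=V/(t^k)$. The algebras $A\otimes_{\mathcal Z}V_k$ and $U\otimes_ZV_k$ are Morita equivalent over $V_k$. We show that the first family has the following property and the second does not:

> $(*)$ There are $j,c$ such that, for all $k$, $t^c$ kills $\operatorname{Ext}^j(M,N)$ whenever $M$ is free over $V_k$.

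*The first family.* The algebra $A_V=A\otimes_{\mathcal Z}V$ is flat over $V$, by Proposition 3.2.1(ii) and (B1). Its enveloping algebra $A_V^e$ over $V$ is Noetherian, being a quotient of $A\otimes A^{op}\otimes V$.

Let $\overline L$ be an algebraic closure of $\mathbb C((t))$. As a field it is isomorphic to $\mathbb C$, so our results apply over $\overline L$. The map $\mathcal Z\to\overline L$ is a typical character, and its group $\Gamma$ is trivial because $\xi(d)\ne0$. By Proposition 3.2.1, $A_V\otimes_V\overline L$ is Morita equivalent to a regular central quotient of $U\otimes\overline L$. Regular central quotients have finite global dimension [HS]. Applying this to $\mathfrak g_0\oplus\mathfrak g_0$ shows that $A_V^e\otimes_V\overline L$ has finite global dimension.

Resolve $A_V$ by finitely generated free $A_V^e$-modules. Some syzygy, say the $(j-1)$-st, becomes projective after inverting $t$. So multiplication by some $t^c$ on this syzygy factors through a free module. Tensoring the resolution with a $V_k$-free module $M$ gives a projective resolution of $M$ over $A_V/(t^k)$. This proves $(*)$.

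*The second family.* Put $S_V=S\otimes_ZV$ and $S_k=S_V/(t^k)$. The map $\xi$ makes $V$ an $S_V$-module. Let $M$ be the Verma module over $V_k$ with parameter $\xi$, and put
$$P=(U/\mathfrak n_0^-U)\otimes_ZV_k.$$
This is a right $U\otimes_ZV_k$-module and a free left $S_k$-module. Both $U$ and $U/\mathfrak n_0^-U$ are flat over $Z$, so
$$P\otimes^L_{U\otimes_ZV_k}M=\mathbb C\otimes^L_{U(\mathfrak n_0^-)}M=V_k.$$
By adjunction,
$$\operatorname{Ext}^j\big(M,\operatorname{Hom}_{S_k}(P,V_k)\big)=\operatorname{Ext}^j_{S_k}(V_k,V_k)\supset\operatorname{Ext}^j_{S_V}(V,V)/(t^k).$$
The point $\xi$ is fixed by a reflection. So the local factor of $S_V[t^{-1}]$ at $\xi$ is a non-reduced Artinian ring. Hence the finite $V$-module $\operatorname{Ext}^j_{S_V}(V,V)$ has positive rank for every $j$, and $(*)$ fails. ∎

**5.5.** In codimension one, $R'/\Omega$ is ramified only along $d'$, with index two. By Lemma 5.4, $R/\Omega$ also has index two there. By Abhyankar's lemma, the normalization of $R$ in a compositum of the two fraction fields is unramified over $R$ in codimension one. By purity of the branch locus it is étale over $R$, and therefore equal to $R$.

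We obtain a local embedding $\iota:R'\to R$ over $\Omega$. By Lemma 5.4,
$$\iota(D_{\Gamma'})\ \text{ divides }\ D_\Gamma.\tag{4}$$

**5.6. Traces.** Put $D=\prod_{\alpha\in\Delta_0^+}\alpha^\vee$. The translates of $D$ span the space $H$ of $W$-harmonic polynomials, which has dimension $|W|$.

Since $U=Z\oplus[U,U]$, a finitely generated projective right module over a central base change of $U$ has a Hattori–Stallings trace $\operatorname{tr}$ in the base ring. Let $X$ be a summand of the bimodule $F\otimes U$ with its centre completed at $\chi_{y_0}$, and suppose that $X\otimes M(y_0)$ has character $\sum m_\zeta\operatorname{ch}M(y_0+\zeta)$. Then, as a formal function of $y$ near $y_0$,
$$\operatorname{tr}X=\sum_\zeta m_\zeta\,\frac{D(y+\zeta)}{D(y)}.\tag{5}$$

This is Bernstein's formula [Be]; we recall why it holds. For $\phi\in(\operatorname{End}F\otimes U)^{\mathfrak g_0}$, let $\phi_\zeta(y)$ be its action on the multiplicity space of $M(y+\zeta)$ in $F\otimes M(y)$. Then
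$$D(y)\operatorname{tr}_F(\phi)(y)=\sum_\zeta D(y+\zeta)\operatorname{tr}\phi_\zeta(y).$$
Indeed, for sufficiently dominant integral $y$, Weyl's dimension formula shows that both sides equal $D(\rho_0)$ times the trace of $\phi$ on the tensor product of $F$ with the simple quotient of $M(y)$. The identity extends by density and $Z$-linearity, and (5) is the case of an idempotent.

Let $y_0$ be dominant, and let $F$ be simple with regular highest weight $\zeta$. By Lemma 3.1.1(iii) for $\mathfrak g_0$, the summand with left central character $\chi_{y_0+\zeta}$ has trace
$$\sum_{\gamma\in\operatorname{Stab}_W(y_0)}\frac{D(y+\gamma\zeta)}{D(y)}.\tag{6}$$
The numerator is polynomial in $\zeta$, and the admissible $\zeta$ are Zariski dense. So the span of these traces contains (6) for every $\zeta\in\mathfrak h^*$.

**5.6.1.** Take $y_0=\nu+\mu$, which is regular. The traces (6) then span $H/D(x+\mu)$.

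For all finite $k$ one has $K_0(\widehat U/\mathfrak m^k\widehat U)=K_0(U/U\chi)$, and this group has rank $|W|$ by a theorem of Hodges [H] (see also [Po]). Since $\dim H=|W|$, every compatible system of finitely generated projective $\widehat U/\mathfrak m^k\widehat U$-modules has trace in $H/D(x+\mu)\subset R$.

**5.6.2.** Take $y_0=\nu'$ and $\zeta=-\nu'$. We find that the span of the traces of projective $U'$-modules contains $D'/D(y)$, where $D'=D(y-\nu')\in R'$. Note that $D(y)$ is $D_{\Gamma'}$ times a unit of $R'$.

**5.7. End of the proof.** Apply the Morita equivalences of Lemma 5.3 to right modules, and then restrict from $B$ to $\widehat U$. By (B1), the composite preserves finitely generated projective modules. It is $\Omega$-linear, so it induces an $\Omega$-linear map $\Omega\to R$ on zeroth Hochschild homology. In other words, it multiplies traces by a fixed $c\in R$. Put $c'=c\,D(x+\mu)$.

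The regular modules $B_k$ correspond to a compatible system with some trace $\omega\in\Omega$. By (5) and (B2),
$$c'\omega=\sum_{\gamma\in\Gamma}D(x+\gamma\mu).$$
The right side is non-zero and $\Gamma$-anti-invariant. So $c'$ is non-zero and anti-invariant, and hence divisible by $D_\Gamma$.

By 5.6.1 and 5.6.2, $H$ contains a non-zero element
$$h=\frac{c'}{\iota(D_{\Gamma'})}\cdot\iota(D')\cdot(\text{unit}).$$
By (4) the first factor lies in $R$. The second is a product of $|\Delta_0^+|$ non-units. But an element of $H$ vanishing to order at least $|\Delta_0^+|$ at $\nu$ is a scalar multiple of $D(x-\nu)$. Comparing orders, we get, up to units,
$$\iota(D')=D(x-\nu),\qquad\iota(D_{\Gamma'})=D_\Gamma.$$

By unique factorization, the linear part $\mathfrak h\to\mathfrak h$ of $\iota$ permutes the lines spanned by coroots, and it carries those of $\Gamma'$ onto those of $\Gamma$. It is invertible because the coroots span $\mathfrak h$.

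Every coroot in the span of the coroots of $\Gamma'$ vanishes at $\nu'$, and so belongs to $\Gamma'$. Hence every coroot in the span of the coroots of $\Gamma$ belongs to $\Gamma$. But $r(\nu)\ge2$, so $\delta_{l-1}\pm\delta_l$ are roots of $\Gamma$, whereas $2\delta_l$ is not. This contradiction proves Theorem 1.4.1. ∎

## 6. An example: the queer superalgebra

We prove Theorem 1.5.1. Let $\mathfrak g=\mathfrak q(n)$, let $\mathfrak h$ be the Cartan subalgebra of $\mathfrak g_0=\mathfrak{gl}(n)$, and take $\nu$ dominant. Here $\rho_1=\rho_0$.

The odd Cartan elements $H_1,\dots,H_n$ generate a Clifford superalgebra $\operatorname{Cl}(x)$ with $H_i^2=x_i$. Verma modules are induced from its simple graded modules. For $x\in W\nu$ these have dimension $(c|c)$, where $c=2^{\lfloor(n-1)/2\rfloor}$, and each occurs $c$ times in the semisimple module $\operatorname{Cl}(x)$.

**6.1.** Put $Q=\prod_{i<j}(x_i+x_j)$. Then $QS^W\subset Z(\mathfrak g)\subset S^W$ [Se]. There is an anticentral element $T$ of parity $n$ with Harish-Chandra projection $H_1\cdots H_nQ$ [G3]. It commutes with $\mathfrak g_0$. It commutes with $\mathfrak g_1$ for odd $n$ and anticommutes with it for even $n$. The central element $T^2$ does not vanish at $\nu$.

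Put $\mathcal Z=Z(\mathfrak g)[\theta T]$ for even $n$, and $\mathcal Z=Z(\mathfrak g)$ for odd $n$. Define $\mathfrak m$ and $\mathcal D_k$ as in 2.3.1, using a Verma module $\widetilde M(\nu)$ of highest weight $\nu$. The completion of $\mathcal Z$ is $\Omega=R^\Gamma$, with $\Gamma=\operatorname{Stab}_W(\nu)$.

For even $n$, the category in the theorem is $\mathcal D_k\times\Pi\mathcal D_k$. For odd $n$ it is $\mathcal D_k$, and $T$ gives an isomorphism $\operatorname{Id}\cong\Pi$ on it. In both cases $\Phi$ and $\Psi$ are biadjoint by 2.4. Also, $\mathcal D_1$ contains exactly one Verma module $\widetilde M(w\nu)$ for each $w\in W/\Gamma$.

**6.2.** Take $\eta$ regular, and forget the parities in $\Sigma$. The even part of $E\otimes\widetilde M(w\nu)$ contains each factor $M(w\nu+\sigma)$, $\sigma\in\Sigma$, exactly $c$ times. The factors of $\operatorname{Ind}(E^*\otimes M(y))$ are, up to parity, induced from the $\operatorname{Cl}(y-\sigma)$.

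The proof of Lemma 3.1.1 now gives $\Phi M(\nu+\mu)=\widetilde M(\nu)^{\oplus c}$. It also gives part (iii) with every factor repeated $c$ times, and hence part (iv). The construction in 3.2 and the proof of Proposition 3.2.1(ii) are unchanged.

In Proposition 3.2.1(i), the reduction of $B^{\mathfrak g_0}$ modulo $\chi$ becomes $\operatorname{Mat}_c(\mathbb C)$. So $B^{\mathfrak g_0}=\operatorname{Mat}_c(R)$ and $B=\operatorname{Mat}_c(B')$. (An analogous splitting occurs in [FM].) The algebra $\widehat C$ is central in $B^{\mathfrak g_0}$, so it equals $R$.

Since the $x_i$ are squares in $R$, the module $\widetilde M(\nu)$ deforms over $R$. The algebra $C$ acts by scalars on the even part of the highest weight space of $E$ tensored with this deformation. As before, this identifies $\Omega\to R$ with the inclusion.

**6.3.** As a bimodule, $B\cong B'^{\,\oplus c^2}$. So $B'$ satisfies (B1) and (B2), and (B4) is clear. It satisfies (B3) after taking $c$ copies of both sides. This suffices, because (B3) is used only to obtain (2), where the copies cancel by the Krull–Schmidt theorem for finite modules over a finite $\Omega$-algebra.

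Hence $B'\cong\mathcal F_\Omega(Y_R,Y_R)$. The same algebra arises from $\mathfrak g_0$ itself, with the same $\nu$ and $\mu$. Therefore $\mathcal D_k\simeq\mathcal C_k(\chi_\nu)$, and this equivalence preserves category $\mathcal O$ as in 4.5.1. ∎
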